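\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Orbit cylinders in the restricted three-body problem]{On orbit cylinders joining the rotating Kepler problem to the Euler problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rotating Kepler problem and the Euler problem of two fixed centers are integrable special cases of the planar circular restricted three-body problem. S.~Kim showed that their torus-type orbits of the same knot type have the same Cieliebak--Frauenfelder--van Koert invariants. He expressed the hope that such orbits are joined, via the restricted three-body problem, by a family of periodic orbits without birth-death bifurcation.

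In this article we construct such families. One homotopy of Hamiltonians serves all knot types at once. Our strategy is to show that along this homotopy the rotation number of the retrograde orbit is strictly monotone in the energy up to period doubling.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the \emph{planar circular restricted three-body problem} (PCR3BP) a massless satellite is attracted by the \emph{Earth} and the \emph{Moon}, of masses $1-\mu$ and $\mu$. In rotating coordinates these rest at $E=(-\mu,0)$ and $M=(1-\mu,0)$, and the motion is governed by the case $\omega=1$ of the Hamiltonian
\[
H_{\mu,\omega}(q,p)=\frac12|p|^2-\frac{1-\mu}{|q-E|}-\frac{\mu}{|q-M|}+\omega L,\qquad L=q_1p_2-q_2p_1 .
\]
Removing the Moon gives the \emph{rotating Kepler problem} $H_{0,1}$, and removing the rotation gives the \emph{Euler problem} $H_{\mu,0}$. Both are integrable. We always regularize collisions with the Earth.

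Following Poincar\'e, one looks for periodic orbits of the PCR3BP by continuing those of an integrable case. By an \emph{orbit cylinder} over a homotopy $H^s$ we mean a smooth family $\gamma^s$ in which $\gamma^s$ is a simple periodic orbit of $H^s$. Its energy may depend on $s$. Since it is parametrized by $s$ itself, an orbit cylinder never turns back at a birth-death bifurcation.

The torus-type orbits of both integrable problems are labelled by relatively prime integers $k>l\geq1$. A \emph{$T_{k,l}$-type orbit} of the rotating Kepler problem runs $k$ times through a noncircular Kepler ellipse while the coordinate system turns $l$ times. A $T_{k,l}$-type orbit of the Euler problem lies on an invariant torus around the Earth with rotation number $k/l$. Define relatively prime $k^*>l^*\geq 1$ by
\[
\frac{k^*}{l^*}=\frac{k+l}{k-l}.
\]
This is an involution on the set of labels. S.~Kim \cite[Proposition 4.9 and Theorem 4.10]{Kim} showed that $T_{k,l}$-type orbits of the rotating Kepler problem and $T_{k^*,l^*}$-type orbits of the Euler problem have the same knot type, and that the invariants $\mathcal J_1,\mathcal J_2$ of Cieliebak--Frauenfelder--van Koert \cite{CFK} agree on them. Thus these obstructions to an orbit cylinder vanish. In \cite[Section 1]{Kim} he expressed the hope that one can pass from one problem to the other, via the PCR3BP, without birth-death bifurcation.

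Later work has extended the invariants to two centers \cite{CFZ} and has studied their behaviour under bifurcations \cite{Mai}. On the side of existence, Arenstorf \cite{Arenstorf}, Barrar \cite{Barrar} and Schmidt \cite{Schmidt} continue $T_{k,l}$-type orbits of the rotating Kepler problem to a small range of $\mu$ which depends on $k$ and $l$; see also \cite{KK}. We know of no earlier continuation that reaches the Euler problem. We prove that the cylinders exist.

\begin{TheoremA}
There is a smooth nonincreasing function $\omega:[0,1/2]\to[0,1]$, equal to $1$ near $0$ and with $\omega(1/2)=0$, which has the following property. For all relatively prime $k>l\geq1$ there is an orbit cylinder $\gamma^\mu$, $\mu\in[0,1/2]$, over the homotopy $H_{\mu,\omega(\mu)}$ such that $\gamma^0$ is a $T_{k,l}$-type orbit of the rotating Kepler problem and $\gamma^{1/2}$ is a $T_{k^*,l^*}$-type orbit of the Euler problem.
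\end{TheoremA}

In particular, $\gamma^\mu$ is an orbit of the PCR3BP for a range of $\mu$ which is independent of $k$ and $l$.

\begin{Corollary}
Any $T_{k,l}$-type orbit of the rotating Kepler problem and any $T_{k^*,l^*}$-type orbit of the Euler problem, with any mass ratio in $(0,1)$, are joined by a continuous family of simple periodic orbits of the Hamiltonians $H_{\mu,\omega}$ which passes through the PCR3BP.
\end{Corollary}

If $l/k$ is small, the homotopy can be prescribed. For instance, it may contain the PCR3BP with any given mass ratio.

\begin{TheoremB}
Fix a smooth path in $([0,1)\times[0,1])\setminus\{(0,0)\}$ from $(0,1)$ to a point $(\mu_0,0)$, and fix $c_1\in\mathbb R$. There is $\delta>0$ such that, whenever $l/k<\delta$, an orbit cylinder over this path with energies below $c_1$ joins a $T_{k,l}$-type orbit of the rotating Kepler problem to a $T_{k^*,l^*}$-type orbit of the Euler problem.
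\end{TheoremB}

\begin{Remark}
The homotopy of Theorem A stays close to the sides $\mu=0$ and $\omega=0$ of the parameter square. We do not know whether all $(k,l)$ can be treated along an arbitrary homotopy. The cylinders of Theorem A avoid the Moon but, like the torus families in \cite{Kim}, they need not stay below the first critical value.
\end{Remark}

\begin{Remark}
Our cylinders branch off the $(k+l)$-fold cover of the retrograde orbit, which in the Euler problem is the exterior collision orbit. The main step is the monotonicity statement in Proposition \ref{main}. The tools are classical: subharmonic bifurcation in reversible systems \cite{Vanderbauwhede}, averaging at very negative energies \cite{Conley,Moser}, the study of almost parabolic orbits at infinity \cite{McGehee}, and matching near the Moon \cite{BP,Guillaume}. We prove the uniform versions that we need. The inequalities which make them fit together are Lemmas \ref{parabolic} and \ref{averaged}.
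\end{Remark}

\section{Residues of symmetric periodic orbits}

\subsection{The half-return map}

We identify $\mathbb R^2$ with $\mathbb C$ and use the doubly covered elliptic coordinates
\[
q-E=\sin^2\frac{\nu+i\lambda}{2},\qquad y=\sin^2\frac\nu2,\qquad z=\cosh^2\frac\lambda2 .
\]
Then $|q-E|=z+y-1$ and $|q-M|=z-y$. The flow at energy $c$ is regularized by the Hamiltonian $|q-E||q-M|(H_{\mu,\omega}-c)$.

The section $S_0=\{\lambda=0,\ \dot\lambda>0\}$ of the energy level lies over the segment from $E$ to $M$. It has canonical coordinates $(\nu,p_\nu)$, $|\nu|<\pi$. On $S_0$ we write $x=\sin^2(\nu/2)$ for the distance to the Earth. For $\nu>0$ we also use the canonical coordinates $(x,p)$, where now $p=p_1$. If $x>\mu$, these differ by a translation from $(r,p)$, where $(r,\phi)$ are polar coordinates and $p$ is the radial momentum.

The reflection $(q_1,q_2,p_1,p_2)\mapsto(q_1,-q_2,-p_1,p_2)$ reverses the flow. In each of these coordinate systems it acts as $\rho(\xi,\eta)=(\xi,-\eta)$. Let $S_1$ be a second transverse section, on the far side of the Earth, with canonical coordinates in which the reflection is again $\rho$. We will use $\{\phi=\pi\}$ with coordinates $(-r,-p)$ and $\{p_\lambda=0\}$ with coordinates $(-p_\nu,\nu)$.

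The flow defines an area preserving \emph{half-return map} $h=(h_1,h_2)$ from an open subset of $S_0$ to $S_1$. The return map to $S_0$ is $\Psi=\rho h^{-1}\rho h$. Hence $(\xi,0)$ is a fixed point of $\Psi$ if and only if it satisfies the \emph{closing condition}
\[
h_2(\xi,0)=0 .
\]
We call the corresponding periodic orbit \emph{symmetric}. At such a point write $Dh=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. The \emph{residue} of the orbit, in the sense of Greene \cite{Greene}, is
\[
\sigma=\tfrac14(2-\operatorname{tr}D\Psi)=\tfrac14\det(D\Psi-\id)=-BC=1-AD .
\]
It does not depend on the sections. If $\sigma\neq0$, the orbit continues uniquely and smoothly in $(\mu,\omega,c)$. If $\sigma=\sin^2(\theta/2)\in(0,1)$, it is elliptic with multipliers $e^{\pm i\theta}$.

\subsection{Orbit cylinders near an elliptic family}

Put $\sigma_{k,l}=\sin^2\frac{\pi l}{k+l}\in(0,1)$.

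\begin{Lemma}\label{branch}
Let $H^s$, $s\in[0,1]$, be a smooth path of Hamiltonians $H_{\mu,\omega}$. Let $\Gamma_{s,\sigma}$, for $\sigma$ near $\sigma_{k,l}$, be a smooth family of symmetric periodic orbits of $H^s$ with residue $\sigma$. Then there are orbit cylinders over $H^s$ arbitrarily close to the $(k+l)$-fold covers of $\Gamma_{s,\sigma_{k,l}}$.
\end{Lemma}

\begin{proof}
Let $n=k+l$ and $\sigma=\sin^2(\theta/2)$ with $0<\theta<\pi$. Let $\Psi$ be the return map on the energy level of $\Gamma_{s,\sigma}$, translated so that the fixed point is the origin. The second component of $\Psi^n(\xi,0)$ has the form $\xi f(s,\theta,\xi)$ with $f$ smooth, and
\[
f(s,\theta,0)=\frac{\sin n\theta}{\sin\theta}\,(D\Psi)_{21}.
\]
By ellipticity $(D\Psi)_{21}\neq0$, so $\theta=2\pi l/n$ is a simple zero. Hence $f=0$ has a smooth solution $\theta(s,\xi)$ for all $s\in[0,1]$ and all small $\xi$.

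For this solution $\Psi^n(\xi,0)=(\xi',0)$, and reversibility gives $\Psi^n(\xi',0)=(\xi,0)$. As $D\Psi^n$ is close to the identity, the first component of $\Psi^n(\cdot,0)$ is increasing. Therefore $\xi'=\xi$. For small $\xi\neq0$ the minimal period is $n$, because $D\Psi^j-\id$ is invertible for $0<j<n$. Fixing such a $\xi$ gives the cylinder.
\end{proof}

\section{Special cases and limits of the restricted three-body problem}

\subsection{The rotating Kepler problem}\label{secRKP}

For $\mu=0$ the retrograde circular orbit of radius $r$ has energy $c_\circ(r)=-1/(2r)+\omega\sqrt r$, and $c_\circ'>0$. Its radial frequency is $r^{-3/2}$ and its angular velocity is $r^{-3/2}+\omega$. With $S_1=\{\phi=\pi\}$ we obtain
\begin{equation}\label{circ}
Dh=\begin{pmatrix}\cos\psi&-r^{3/2}\sin\psi\\ r^{-3/2}\sin\psi&\cos\psi\end{pmatrix},\qquad \sigma=\sin^2\psi,\qquad \psi=\frac{\pi\omega r^{3/2}}{1+\omega r^{3/2}} .
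\end{equation}

\subsection{The Euler problem}\label{secEuler}

The periods of the Euler problem are classical elliptic integrals; see \cite{DM,Pinzari2}. We derive them in the form that we need. Let $\omega=0$, $c<0$ and $\beta=1-2\mu$. The regularized system separates as
\[
\tfrac12p_\nu^2=f_\mu(y),\qquad \tfrac12p_\lambda^2=-f_0(z),\qquad f_\mu(y)=g-\mu-\beta y+cy(1-y).
\]
The first equation defines the integral $g$ as a function of $(\nu,p_\nu)$. We denote its Hamiltonian flow by $\Phi_\tau$.

Suppose that $g<1$ and that $f_\mu$ has roots $x<x'$ with $0<x<1$. Then $\{y\leq x\}$ is an invariant torus through the points of $S_0$ with $\sin^2(\nu/2)=x$ and $p_\nu=0$. These are the tori around the Earth, which fill the regions $S$ and $S'$ of \cite{Kim}. Let $\tau_\nu$ and $\tau_\lambda$ be the quarter periods of $\nu$ and $\lambda$. The \emph{rotation number} is $R=\tau_\nu/\tau_\lambda$. The transition from $S_0$ to $\{p_\lambda=0\}$ acts on $(\nu,p_\nu)$ as $\Phi_{\tau_\lambda}$, and
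\begin{equation}\label{eulerreturn}
\Psi=-\Phi_{2\tau_\lambda}=\Phi_{2(\tau_\lambda-\tau_\nu)} .
\end{equation}

Let $K(m)=\int_0^{\pi/2}(1-m\sin^2\psi)^{-1/2}d\psi$ for $m<1$. From $\dot y^2=2y(1-y)f_\mu(y)$ we get $\tau_\nu=\sqrt{2/\Delta}\,K(m)$, where
\[
\Delta=|c|(x'-x)=\sqrt{\beta^2+c^2-2c+4cg},\qquad m=\frac{x(x'-1)}{x'-x}=\frac12+\frac{2g-1+c}{2\Delta}.
\]
Since $\dot z^2=2z(1-z)f_0(z)$, the same formula with $\beta=1$ gives $\tau_\lambda$. Therefore
\begin{equation}\label{rotation}
\frac1R=\frac{\sqrt t\,K(m_0)}{K(m)},\qquad t=\frac{\Delta}{\sqrt{\Delta^2+1-\beta^2}},\qquad m_0=\tfrac12+t(m-\tfrac12).
\end{equation}
A comparison of power series shows that
\[
F(m):=K(m)+(2m-1)K'(m)=\frac32\int_0^{\pi/2}\frac{\cos^2\psi\,d\psi}{(1-m\sin^2\psi)^{5/2}} .
\]
Thus $F$ is positive, increasing and logarithmically convex. In particular
\begin{equation}\label{dt}
\partial_t\big(\sqrt t\,K(m_0)\big)=\frac{F(m_0)}{2\sqrt t}>0,
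\end{equation}
so for fixed $m$ the number $R$ decreases from $\infty$ to $1$ as $t$ runs through $(0,1)$.

The \emph{exterior collision orbit} is given by $\nu=p_\nu=0$. For $c<\min(0,\beta)$ it is the limit $x\to0$ of the tori, with $m=0$ and $\Delta=\beta-c$. By \eqref{eulerreturn} its residue is
\begin{equation}\label{ext}
\sigma=\cos^2\frac{\pi}{2R}.
\end{equation}
If $0<\mu\leq1/2$, then \eqref{rotation} and \eqref{dt} give $0<\sigma<1$ and $\partial_c\sigma>0$ for all $c<0$; compare \cite{Kim2}. If $\mu=1/2$, then $\sigma\to1$ as $c\to0$.

\begin{Lemma}\label{connected}
For each $R>1$, the tori around the Earth with rotation number $R$, taken over all $\mu\in(0,1)$, form a path connected family.
\end{Lemma}

\begin{proof}
Numbers $x\in(0,1)$ and $m<x$ determine $x'$. We have $\beta=|c|(x+x'-1)$, and $t$ increases from $0$ to $1$ as $|c|$ runs through the values with $|\beta|<1$. So $(x,m,t)$ are coordinates on the set of tori. If $0<z_-<z_+$ are the roots of $f_0$, then $m_0=z_-(z_+-1)/(z_+-z_-)$. As $m_0<1$, the remaining condition $g<1$, that is $z_-<1<z_+$, is equivalent to $m_0>0$.

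Given $R$, equation \eqref{rotation} determines $t$ as a smooth function of $m$. If $m\geq0$, then $m_0>0$. If $m<0$, then by \eqref{dt} the condition $m_0>0$ reads $\sqrt{1-2m}\,K(m)<RK(0)$. The left side has derivative $-F(m)/\sqrt{1-2m}<0$. Hence the tori in question are parametrized by a convex set $\{0<x<1,\ m_R<m<x\}$.
\end{proof}

\subsection{Very negative energies}

\begin{Lemma}\label{low}
Fix $\bar\mu<1$. There is $c_*$ such that for all $(\mu,\omega)\in([0,\bar\mu]\times[0,1])\setminus\{(0,0)\}$ and $c\leq c_*$ there is a symmetric periodic orbit, smooth in $(\mu,\omega,c)$, with $0<\sigma<1$, $\partial_c\sigma>0$ and $\sigma\to0$ as $c\to-\infty$. It is the retrograde circular orbit if $\mu=0$ and the exterior collision orbit if $\omega=0$. If we write
\[
c=-\mu-\tfrac12\omega^2\mu^2-\frac{1-\mu}{2\varepsilon},
\]
then at its initial point $\sin(\nu/2)/\sqrt\varepsilon$ lies within $O(\sqrt\varepsilon)$ of $[0,1]$, uniformly in $\mu$ and $\omega$.
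\end{Lemma}

\begin{proof}
Replace $q$ by $E+\varepsilon q$ and $p$ by $i\omega\mu+\sqrt{(1-\mu)/\varepsilon}\,p$. The energy level becomes
\[
\frac12|p|^2-\frac1{|q|}+\theta_1L-\theta_2\big((1-\omega^2)q_1+O(\varepsilon)\big)=-\frac12,\qquad
\theta_1=\frac{\omega\varepsilon^{3/2}}{\sqrt{1-\mu}},\quad\theta_2=\frac{\mu\varepsilon^2}{1-\mu}.
\]
Put $\varrho=(\theta_1^2+\frac94\theta_2^2)^{1/2}$. Since $\theta_2\omega^2=O(\sqrt\varepsilon\,\theta_1)$, the perturbation of the Kepler problem is $\theta_1L-\theta_2q_1+O(\sqrt\varepsilon\,\varrho)$. The estimates in this proof also hold for derivatives in Levi-Civita variables and in $\log\varepsilon$.

The Kepler ellipses of energy $-1/2$ form the unit sphere with coordinates $(e_1,e_2,L)$, where $(e_1,e_2)$ is the eccentricity vector. The section $S_0$ is a chart which omits only $(-1,0,0)$. The time average of $\theta_1L-\theta_2q_1$ is $\theta_1L+\frac32\theta_2e_1$. Its Hamiltonian vector field is $\varrho X$, where $X$ generates a rotation of unit speed about the point $(\frac32\theta_2,0,\theta_1)/\varrho$. First order averaging \cite{Moser} gives
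\[
\Psi=\id+\varrho\big(2\pi X+O(\sqrt\varepsilon)\big).
\]
So $\Psi$ has a unique fixed point near that point, at distance $O(\sqrt\varepsilon)$. By uniqueness it is symmetric, and it is the stated orbit if $\mu=0$ or $\omega=0$. Its residue is $\pi^2\varrho^2(1+O(\sqrt\varepsilon))$, and $\varepsilon\partial_\varepsilon\log\varrho\geq3/2$. The lemma follows.
\end{proof}

We call these orbits, together with their continuation in $c$, the \emph{retrograde family} of $H_{\mu,\omega}$.

\subsection{Long ellipses}

In this subsection and the next we take $S_1=\{p_\lambda=0\}$ and write
\begin{equation}\label{scaling}
c=-\frac1{2a},\qquad \omega=\vartheta a^{-3/2},\qquad \cD=a\partial_a+\tfrac32\vartheta\partial_\vartheta .
\end{equation}
Thus $\cD$ is the derivative in $\log a$ at fixed $\omega$. We call a smooth function of $a$ and further variables \emph{tame} if it extends continuously to $a=\infty$, together with all its derivatives in $\log a$ and in the further variables. Derivatives involving $\log a$ then vanish at $a=\infty$. Tameness is preserved by composition and by the implicit function theorem.

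\begin{Lemma}\label{far}
Consider an orbit of $H_{\mu_0,0}$ of energy zero which starts on a transverse section, avoids the Moon and escapes to infinity with $p_\lambda>0$. For nearby initial points, $\mu$ near $\mu_0$, bounded $\vartheta$ and large $a$, the transition map to $S_1$ is defined and tame. At $a=\infty$ it is given by $\nu=\nu_\infty-\pi\vartheta$ and $p_\nu=p_\infty$, where $(\nu_\infty,p_\infty)$ is the limit of $(\nu,p_\nu)$ along the orbit of $H_{\mu,0}$ of energy zero.
\end{Lemma}

\begin{proof}
Let $\Lambda=\frac12\cosh\lambda$, let $P$ be its conjugate momentum, and put $u=1/\Lambda$ and $\epsilon=a^{-1/2}$. The flow of $L$ moves $\zeta=\nu+i\lambda$ with velocity $i(\beta-\cos\zeta)/\sin\zeta=-1+O(u)$. Therefore
\[
H_{\mu,\omega}-c=G-u\big(1+O(u)+O(\omega)\big),\qquad G=\tfrac12(P^2+\epsilon^2)+\omega\big(-p_\nu+O(P)\big),
\]
where all terms are analytic at $u=0$ and $G$ does not depend on $u$. Solving for $u$ we get $\Lambda=(1+\omega\Theta_1)/G+\Theta_2$, with $\Theta_1,\Theta_2$ analytic in $(G,P,\nu,p_\nu,\mu,\omega)$.

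For small $u$ we have $\dot P<0$. Fix a small $P_0>0$. The transition to the section $P=P_0$ in this region is smooth in $(\mu,\omega,c)$, hence tame. From there to $P=0$ we use $P$ as time, and $(\nu,p_\nu)$ follows the Hamiltonian vector field of $\Lambda$. Since $G=\frac12(P^2+\epsilon^2)(1+O(\epsilon))$, this vector field is
\[
X^0+\vartheta\, k_\epsilon\,\partial_\nu+O\big((\epsilon+P)k_\epsilon+\epsilon^2\big),\qquad k_\epsilon(P)=\frac{4\epsilon^3}{(P^2+\epsilon^2)^2}.
\]
Here $X^0$ is the smooth vector field belonging to $\omega=c=0$. The error bound persists under differentiation in $\nu,p_\nu,\mu,\vartheta$ and $\log\epsilon$.

Replace $\nu$ by $\nu+\vartheta\int_P^\infty k_\epsilon$. This removes the second term. Both $(\epsilon+P)k_\epsilon$ and $\int_P^\infty k_\epsilon$, and their derivatives in $\log\epsilon$, are $O(\epsilon)$ in $L^1(0,P_0)$. So the new vector field differs from $X^0$ by $O(\epsilon)$ in $L^1$, with all the above derivatives. Gronwall's inequality and $\int_0^\infty k_\epsilon=\pi$ finish the proof.
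\end{proof}

The closing condition and the residue therefore make sense at $a=\infty$.

\begin{Lemma}\label{parabolic}
Let $0<\mu<1/2$ and $a=\infty$. The closing condition at $(\nu,0)$ defines $\vartheta$ as an odd function of $\nu\in(-\pi,\pi)$ with positive derivative. The residue is positive, and it exceeds $1$ for some $\nu>0$. We have $d\sigma/d\vartheta>0$ wherever $\vartheta>0$ and $\sigma\leq1$, and $d^2\sigma/d\vartheta^2>0$ at $\vartheta=0$.
\end{Lemma}

\begin{proof}
The closing condition is $\pi\vartheta=\nu_\infty$, where $(\nu_\infty,p_\infty)=\Phi_{\tau_\lambda}(\nu,p_\nu)$. This map preserves the Hamiltonian vector field $(p_\nu,-\frac\beta2\sin\nu)$ of $g$. At $p_\nu=0$ it follows that $-B=\sin\nu_\infty/\sin\nu$, while $C=d\nu_\infty/d\nu$.

Formula \eqref{rotation} extends to $c=0$, with $t=\beta$, so $0<\tau_\lambda<\tau_\nu$. Hence $\sin(\nu_\infty/2)=Y^{-1/2}\sin(\nu/2)$ for a smooth function $Y>1$ of $x\in[0,1)$. With primes denoting $d/dx$ we get $\sigma=(x/Y)'$, that is,
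\begin{equation}\label{sigmaQ}
1-\sigma=(1-1/Y)(1-xQ),\qquad Q=-\frac{Y'}{Y(Y-1)}.
\end{equation}

We claim that $Q>0$ and $Q'>0$. The time which $y$ needs from $x$ to $x/Y$ equals the time which $z$ needs from $1$ to $\infty$. Substitute $y=x/v$ and $z=\mu+\beta v$, and put $v_0=(1-\mu)/\beta>1$. Then
\begin{equation}\label{times}
\int_1^Y\frac{dv}{\sqrt{v(v-1)}\sqrt{v-x}}=\int_{v_0}^\infty\frac{dv}{\sqrt{v(v-1)-v_0(v_0-1)}\sqrt{v-x}} .
\end{equation}
Let $\mathfrak m$ be the measure on the left minus the measure on the right. It has total mass zero. It is positive below $v_1=\min(Y,v_0)$ and nonpositive above $v_1$. Put $I_j=\int(v-x)^{-j}d\mathfrak m$. Since $(v-x)^{-1}$ is decreasing, $I_1>0$. The function
\[
v\mapsto\frac1{v-x}\Big(\frac1{v-x}-\frac1{Y-x}\Big)
\]
is at least its value at $v_1$ for $v<v_1$, and at most this value for $v>v_1$. Hence $I_2\geq I_1/(Y-x)$. Differentiating \eqref{times} and then $I_1$, we find
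\[
Y'=-\tfrac12I_1\sqrt{Y(Y-1)(Y-x)}<0,\qquad I_1'=\tfrac32I_2-\frac{I_1}{2(Y-x)}\geq\frac{I_1}{Y-x}.
\]
Thus $Q>0$ and
\[
\frac{Q'}Q=\frac{I_1'}{I_1}-\frac1{2(Y-x)}+\frac{Y'}2\Big(\frac1{Y-x}-\frac1Y-\frac1{Y-1}\Big)>0 .
\]
This proves the claim.

From $Y'<0$ we get $\sigma>0$ and $d\vartheta/d\nu>0$. By \eqref{sigmaQ} we have $\sigma'>0$ wherever $\sigma\leq1$. This includes $x=0$, where $d^2x/d\vartheta^2>0$. Finally, the right side of \eqref{times} stays bounded as $x\to1$, which forces $Y\to1$. So the positive function $x-x/Y$ tends to $0$, and its derivative $1-\sigma$ is negative somewhere.
\end{proof}

\begin{Lemma}\label{corner}
Let $S(\mu,\theta,a)$ be tame near $(\mu_0,0,\infty)$ and even in $\theta$. Assume that $\partial_\theta^2S(\mu_0,0,\infty)>0$, and that $\partial_aS(\mu,0,a)>0$ for $\mu>0$ and $a<\infty$. Then $(a\partial_a+\frac32\theta\partial_\theta)S>0$ at all nearby points with $\mu>0$ and $a<\infty$.
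\end{Lemma}

\begin{proof}
This expression is even in $\theta$ and positive at $\theta=0$. Its second derivative in $\theta$ is close to $3\partial_\theta^2S(\mu_0,0,\infty)>0$.
\end{proof}

\subsection{The averaged problem}

We now perturb the Kepler problem $\mu=\vartheta=0$, for $0<a\leq\infty$. Put
\[
w=a-x,\qquad s=1+2w,\qquad e=1-x/a .
\]
We consider initial points $(\nu,0)$ such that
\begin{equation}\label{range}
x<1,\qquad e\geq-1/4,\qquad e>0\ \text{ if }\nu\leq0 .
\end{equation}
In the Kepler problem we have $g=x+\frac12x(1-x)(p^2+1/a)$ and $L=\tan(\nu/2)\sqrt{2-2g}$ on $S_0$. Both are smooth in $(\nu,p_\nu)$ and even in $p_\nu$. At $p=0$,
\begin{equation}\label{kepler}
g_x=\Delta=\frac s{2a},\quad m=\frac{a^2-w^2}s=\frac{L^2}{2\Delta},\quad L_x=\frac eL,\quad L_{xx}=-\frac1{L^3},\quad L_{pp}=-\frac{x^2}L .
\end{equation}
For $a=\infty$ all formulas are understood as limits.

The Kepler return map is the identity, so the Kepler half-return map $h_0$ commutes with $\rho$. We may therefore replace $h$ by $h_0^{-1}h$. By Lemma \ref{far} this normalized map has the form
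\begin{equation}\label{hadamard}
h_0^{-1}h=\id+\vartheta Z+\mu Z',\qquad Z,Z'\text{ tame}.
\end{equation}

We compute its first order part. For $\mu=0$ the return map turns the ellipse by the angle $2\pi\vartheta+O(\vartheta^2)$. For $\vartheta=0$ it is given by \eqref{eulerreturn}, and \eqref{rotation} and \eqref{dt} yield
\[
\tau_\nu-\tau_\lambda=\mu\,\cG'(g)+O(\mu^2),\qquad \cG'(g):=\sqrt2\,\Delta^{-5/2}F(m).
\]
Hence, to first order in $(\mu,\vartheta)$, the map $\Psi-\id$ is twice the Hamiltonian vector field of
\[
\cH=\pi\vartheta L-\mu\,\cG(g).
\]
(That the averaged attraction of the Moon is a function of the Euler integral was observed by Pinzari \cite{Pinzari1}.) From $\Psi=\rho h^{-1}\rho h$ we conclude that at $p_\nu=0$ the normalized map satisfies, to first order,
\begin{equation}\label{firstorder}
h_2=-\cH_\nu,\qquad B=\cH_{p_\nu p_\nu},\qquad C=-\cH_{\nu\nu}.
\end{equation}
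The same holds in the coordinates $(x,p)$.

\begin{Lemma}\label{averaged}
Let $\mu,\vartheta\geq0$ be not both zero, and let $(\nu,0)$ be a critical point of $\cH$ which satisfies \eqref{range}. Then $\nu\geq0$, $e\geq0$ and $\bar\sigma:=\cH_{\nu\nu}\cH_{p_\nu p_\nu}>0$. Continue the critical point and regard $\bar\sigma$ as a function of $(\mu,\vartheta,a)$. Then $\cD\bar\sigma>0$, unless $\vartheta=0$ and $a=\infty$. In that case $\partial_\vartheta^2\bar\sigma>0$.
\end{Lemma}

\begin{proof}
The critical point equation is $\pi\vartheta e=\mu\cG'\Delta L$. With \eqref{range} it excludes $\nu<0$ and $e<0$. Putting $N(m)=mF(m)^2$, we rewrite it as
\begin{equation}\label{critical}
\pi\vartheta e\Delta=2\mu\sqrt{N(m)} .
\end{equation}
If $\vartheta=0$, then $\nu=0$ and $\bar\sigma=\mu^2F(0)^2(1+1/(2a))^{-4}$. If $\mu=0$, then $e=0$ and $\bar\sigma=\pi^2\vartheta^2$. Otherwise $\nu>0$ and $e>0$. Then \eqref{kepler}, \eqref{critical} and $m_x=2(w+m)/s$ give
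\[
\cH_{pp}=-\frac{\pi\vartheta m}L,\qquad \cH_{xx}=-\frac{\pi\vartheta e}L\Big(\frac{w+m}s\,\frac{N'}N+\frac2s+\frac1w\Big),
\]
and hence
\begin{equation}\label{sigmabar}
\bar\sigma=\frac{\pi^2\vartheta^2}{s^2}\Big(w(w+m)\frac{N'}N+1+4w\Big).
\end{equation}
For $a=\infty$ these equations become $\pi^2\vartheta^2=4\mu^2N(x)$ and $\bar\sigma=\mu^2N'(x)$. As $N'>0$ and $N''>0$ on $[0,1)$, all assertions follow except in the case $\mu,\vartheta>0$, $a<\infty$.

In this case we vary $a$ at fixed $\mu$ and $\omega$. We use $(w,m)$ as coordinates, so that $a^2=w^2+ms$. Equations \eqref{critical} and \eqref{sigmabar} read
\[
\frac{aN(m)}{w^2s^2}=\text{const},\qquad
\frac{\bar\sigma}{\pi^2\omega^2}=\frac{a^5}{ms^2}+\frac{a^3w}{s^2}\Big(3+2(w+m)\frac{F'}F\Big).
\]
Put $v=w/s\in(0,\frac12)$, $\alpha=ms/a^2\in(0,1)$ and $u=1-\alpha+\alpha v\in(v,1)$. Then $d\log a=u\,d\log w+\frac\alpha2\,d\log m$ and $d\log s=2v\,d\log w$. Since $mN'/N>1$, the first equation gives
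\[
0<\xi:=\frac{d\log m}{d\log w}=\frac{2+4v-u}{mN'/N+\alpha/2}<\frac{2+4v-u}{1+\alpha/2}.
\]
So $a$, $w$ and $m$ increase together. The second summand of $\bar\sigma/(\pi^2\omega^2)$ then increases, because $a$, $a^2/s$, $w/s$ and $F'/F$ do. The logarithm of the first summand has derivative $5u-4v+(\frac52\alpha-1)\xi$ in $\log w$. This is positive if $\alpha\geq2/5$. It is also positive if $\alpha<2/5$, because
\[
(1+\tfrac\alpha2)(5u-4v)-(1-\tfrac52\alpha)(2+4v-u)=(4-\alpha)(1-2v)+12\alpha v>0 .\qedhere
\]
\end{proof}

\subsection{Passing near the Moon}

We use the coordinates $(r,p)$ on the sections $\{\phi=\text{const},\ \dot\phi>0\}$. Fix a small $\phi_0>0$. Let $\cK$ be the transition map from $\phi=0$ to $\phi=\phi_0$, followed by the inverse of the corresponding map for $\mu=0$ with the same $\omega$ and $c$. It preserves area. For an initial point $(r,0)$ put
\[
b=1-\mu-r,\qquad V=\sqrt{2+2c+\omega^2},\qquad\kappa=\frac{\mu}{b^2V},\qquad \ell=\log\frac1b .
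\]

\begin{Lemma}\label{kick}
Let $b>0$ be small, $0<\mu\leq b^{4/3}$, $0\leq\omega\leq1$ and $1/2\leq V\leq3$. Then $\cK$ is defined near $(r,0)$, and
\begin{gather*}
(\tilde r,\tilde p):=\cK(r,0)=\Big(r+O(\mu\ell),\ \frac{\mu}{bV}\big(1+O(b^{1/3})\big)\Big),\\
D\cK(r,0)=\begin{pmatrix}1+O(\mu\ell/b)&O(\mu\ell)\\ \kappa(1+O(b^{1/3}))&1+O(\mu/b)\end{pmatrix}.
\end{gather*}
Each error term obeys the same bound after applying $b\,\partial_r$ or $\partial_c$.
\end{Lemma}

\begin{proof}
In this proof $r$ is the radius along the orbit. Let $r_M=1-\mu$ and $U=(1-\mu)/|q-E|+\mu/d$, where $d^2=(r_M-r)^2+4rr_M\sin^2(\phi/2)$. With $\phi$ as time the equations of motion are
\[
\frac{dr}{d\phi}=\frac{rp}W,\qquad\frac{dp}{d\phi}=\frac{(W-\omega r)^2+rU_r}W,\qquad W^2=2c+2U+\omega^2r^2-p^2 .
\]
We allow complex initial data $\hat b,\hat p,\hat c$ with $|\hat b-b|\leq\eta b$, $|\hat p|\leq\eta$ and $|\hat c-c|\leq\eta$, where $b\ll\phi_0\ll\eta\ll1$. As long as $|p|\leq2\eta$ and $|W|\geq1/4$, we have $r_M-r=b+O(\eta(b+\phi))$. This gives
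\[
d^2=(b^2+\phi^2)(1+O(\eta)),\qquad W=V+O(\eta),\qquad \frac{dp}{d\phi}=O\Big(1+\frac\mu{(b+\phi)^2}\Big),
\]
and so $p=\hat p+O(\phi+\mu/b)$. Since $\mu/b\leq b^{1/3}$, these bounds persist up to $\phi_0$, and the solution is holomorphic in the data.

The vector field differs from the one for $\mu=0$ by
\[
X=\Big(0,\ \frac{\mu r(r_M-r)}{Wd^3}\Big)+O\Big(\frac\mu{b+\phi}\Big).
\]
By variation of constants, $\cK-\id=\int_0^{\phi_0}(\id+O(\phi))X\,d\phi=(O(\mu\ell),O(\mu/b))$. If $\hat p=0$, then $r_M-r=\hat b+O(\phi^2+\phi\mu/b)$. The second component of the integrand is then
\[
\frac{\mu\hat b}{\hat V(\hat b^2+\phi^2)^{3/2}}+O\Big(\mu\,\frac{b+\phi+\mu/b}{(b+\phi)^2}\Big),
\]
where $\hat V$ is the value of $V$ at $\hat c$. Its integral is $\mu/(\hat b\hat V)+O(\mu\ell+\mu^2/b^2)$. Cauchy's estimates give the remaining assertions.
\end{proof}

\section{Main argument}

\subsection{Monotonicity of the residue}

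\begin{Definition}
A pair $(\mu,\omega)$ is \emph{admissible} if its retrograde family continues smoothly, avoiding the Moon, over an interval of energies $(-\infty,c^*)$ on which $\partial_c\sigma>0$, and if $\sigma\to1$ as $c\to c^*$.
\end{Definition}

By Sections \ref{secRKP} and \ref{secEuler} the pairs $(0,1)$ and $(1/2,0)$ are admissible.

\begin{Proposition}\label{main}
There is $\mu_1>0$ such that all pairs in $(0,\mu_1]\times(0,1]$ are admissible. For each compact $I\subset(0,1/2)$ there is $\omega_I>0$ such that all pairs in $I\times(0,\omega_I]$ are admissible.
\end{Proposition}

\begin{proof}
Otherwise there are inadmissible pairs $(\mu_j,\omega_j)$ with positive entries which converge to $(\mu_\infty,\omega_\infty)$, where $\mu_\infty<1/2$ and $\mu_\infty\omega_\infty=0$. We pass to subsequences freely and usually omit $j$.

In each case below we choose a compact set $\cZ$ of initial points and energies on which $h$ is defined for large $j$. At the lowest energy in $\cZ$, Lemma \ref{low} applies and the retrograde family enters $\cZ$. We follow the family as long as $\sigma<1$, $\partial_c\sigma>0$ and it does not meet the rest of $\partial\cZ$. At the final energy any limit orbit has $\sigma>0$, so the family extends smoothly to it. Since the pair is inadmissible, this orbit $\Gamma_j$ has $\sigma<1$. Hence it lies on the rest of $\partial\cZ$ or satisfies $\partial_c\sigma=0$. We show that neither is possible for large $j$.

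\medskip
\textit{Case 1. $\mu_\infty=0$ and $\omega_\infty>0$.}

Take $S_1=\{\phi=\pi\}$ and form $c_\circ$ with $\omega_\infty$. Define $\cZ$ by
\[
c\geq c_*,\qquad|c-c_\circ(r)|\leq\eta,\qquad b\geq\mu^{3/4}.
\]
Along the circular orbits of $H_{0,\omega_\infty}$ we have $\partial_ch_2=-C/c_\circ'<0$. We choose $\eta$ so small that they are the only solutions of the closing condition for $H_{0,\omega_\infty}$ with $r\leq1$ in this range. A dot denotes the derivative in $c$ along the family. If $\lim r<1$, then $h$ converges smoothly, and \eqref{circ} shows that $\Gamma_j$ is interior with $\dot\sigma>0$.

Suppose that $r\to1$. Then $h=\tilde h\circ\cK$, where $\tilde h$ converges smoothly to the half-return map of $H_{0,\omega_\infty}$. By Lemma \ref{kick}, $(\tilde r,\tilde p)\to(1,0)$, and so $c\to c_\circ(1)$. The entries $\tilde A,\tilde B,\tilde C,\tilde D$ of $D\tilde h(\tilde r,\tilde p)$ converge to those of \eqref{circ} with $r=1$, where $\psi\in(0,\pi/2]$.

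Along the family $AD=1-\sigma>0$, so $A$ and $D$ remain positive. As
\[
A=\cos\psi+o(1)-\kappa\,(\sin\psi+o(1)),
\]
we may assume that $\kappa\to\kappa_\infty\leq\cot\psi$. In particular $\mu=O(b^2)$, so $\Gamma_j$ is interior. Moreover $C\to\sin\psi+\kappa_\infty\cos\psi$ and $\partial_ch_2\to-\sin\psi/c_\circ'(1)$. Thus $\dot r$ has a positive limit. Lemma \ref{kick} now gives $\dot{\tilde r}=\dot r+o(1)$, $\dot{\tilde p}=\kappa\dot r+o(1)$ and
\[
\dot A=\dot{\tilde A}+o(1)-(2\sin\psi+o(1))\frac{\kappa\dot r}b,\qquad \dot D=\dot{\tilde D}+O(\kappa)+o(1).
\]
If $\kappa_\infty>0$, then $D\to\cos\psi>0$ and $\dot A\to-\infty$, while $A$ and $\dot D$ are bounded. If $\kappa_\infty=0$, then $\dot{\tilde A}$ and $\dot{\tilde D}$ converge to the derivative of $\cos\psi$ along the circular family, which is negative. Either way $\dot\sigma=-\dot AD-A\dot D>0$.

\medskip
In the other two cases we use $S_1=\{p_\lambda=0\}$ and the variables \eqref{scaling}. We fix a small $a_0>0$. A dot now denotes the derivative in $\log a$ along the family.

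\medskip
\textit{Case 2. $\mu_\infty>0$ and $\omega_\infty=0$.}

By Lemma \ref{parabolic}, choose $\vartheta_+>0$ with $\sigma>1$ at $(\mu_\infty,\vartheta_+,\infty)$. Consider the compact set
\[
\{\vartheta=0,\ a_0\leq a\leq\infty\}\cup\{0\leq\vartheta\leq\vartheta_+,\ a=\infty\},\qquad\mu=\mu_\infty .
\]
On it the exterior collision orbits and Lemma \ref{parabolic} provide a continuous solution of the closing condition with $\sigma>0$. This extends to a locally unique tame solution $\nu(\mu,\vartheta,a)$ on a neighbourhood. For large $j$ the neighbourhood contains the arc $\{a\geq a_0,\ \vartheta=\omega a^{3/2}\leq\vartheta_+\}$. Let $\cZ$ be a thin closed strip around the graph of $\nu$ over this arc. The retrograde family follows the graph, and $\sigma>1$ at its end. So $\Gamma_j$ is interior, and $\dot\sigma=\cD\sigma$.

If $a$ stays bounded, then $\cD\sigma$ has a positive limit by Section \ref{secEuler}. If $\lim\vartheta>0$, it has a positive limit by Lemma \ref{parabolic}. If $(\vartheta,a)\to(0,\infty)$, we apply Lemma \ref{corner} to $S=\sigma$. This function is even in $\vartheta$ because $(q_2,p_2)\mapsto(-q_2,-p_2)$ conjugates $H_{\mu,\omega}$ to $H_{\mu,-\omega}$. The other hypotheses hold by Section \ref{secEuler} and Lemma \ref{parabolic}.

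\medskip
\textit{Case 3. $\mu_\infty=\omega_\infty=0$.}

Define $\cZ$ by
\[
a\geq a_0,\qquad\vartheta\leq1,\qquad\sin(\nu/2)\geq-\tfrac12\sqrt{a_0},\qquad e\geq-\tfrac14,\qquad b=1-x\geq\mu^{3/4}.
\]
These conditions imply \eqref{range}. By Lemma \ref{low} the retrograde family enters $\cZ$ at $a=a_0$.

Every limit point of these sets has $\vartheta=0$ or $a=\infty$. Near a limit point with $x<1$, the map $h$ is defined by smooth dependence on parameters or by Lemma \ref{far}. Near one with $x=1$ we have $h=\tilde h\circ\cK$, where $\tilde h$ is tame for the same reasons and equals $h$ if $\mu=0$. Here we use that $p_\lambda>0$ for $\phi\leq\phi_0$. Indeed, by the proof of Lemma \ref{kick} the momentum is almost vertical there, while the gradient of $|q-E|+|q-M|$ makes an angle less than $\pi/3$ with the vertical.

At $a=\infty$ and $\mu=0$ we have $h_2=-\pi\vartheta$ on $p_\nu=0$. Therefore the orbits $\Gamma_j$ satisfy $\vartheta\to0$. From now on we normalize $h$ and $\tilde h$ as in \eqref{hadamard}.

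\smallskip
\textit{Case 3a. $\lim x<1$.} Let $\varrho_j=|(\mu_j,\vartheta_j)|$, and form $\cH$ with the limit of $(\mu_j,\vartheta_j)/\varrho_j$. By \eqref{hadamard}, the functions $h_2/\varrho_j$, $B/\varrho_j$ and $C/\varrho_j$ converge to the right sides of \eqref{firstorder}, together with their derivatives $\partial_\nu$ and $\cD$. So the initial points converge to a critical point of $\cH$. By Lemma \ref{averaged}, $\Gamma_j$ is interior and $\dot\sigma/\varrho_j^2\to\cD\bar\sigma$. This limit is positive unless $\theta:=\vartheta/\mu\to0$ and $a\to\infty$.

In that case write $h=\id+\mu(\theta Z+Z')$. The closing condition divided by $\mu$ has a locally unique tame solution $\nu(\mu,\theta,a)$ near $(0,0,\infty)$. Along it $S=\sigma/\mu^2$ is tame and even in $\theta$. By Lemma \ref{averaged} and Section \ref{secEuler}, Lemma \ref{corner} applies and gives $\dot\sigma>0$.

\smallskip
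\textit{Case 3b. $x\to1$.} Now $V^2=1+e+o(1)$, and the angular momentum of the limiting Kepler orbit is $\lim V$. We apply \eqref{kepler} and \eqref{firstorder} to $\tilde h=\id+\vartheta Z+\mu Z'$ at $\mu=0$, and Lemma \ref{kick} to $\cK$. The closing condition becomes
\begin{equation}\label{closingb}
\frac\mu b\,(1+o(1))=\pi\vartheta\,(e+o(1)).
\end{equation}
Hence $\lim e\geq0$ and $\mu/b=O(\vartheta)$. In particular $\mu\ell=o(\vartheta)$, so that $\mu Z'$ is negligible below. We get
\[
-B=\frac{\pi\vartheta}V(1+o(1)),\qquad C=\Big(\frac{\pi\vartheta}{V^3}+\kappa\Big)(1+o(1)).
\]
From $\sigma<1$ we obtain $\vartheta\kappa=O(1)$, and so $\mu^2=O(b^3)$. Thus $\Gamma_j$ is interior.

Let $\chi=\lim\frac{1-e}{2(1+e)}\in[0,\frac12]$. This is the limit of both $\cD\log V$ and $\cD\log L$. Using $\cD e=1-e$ and \eqref{closingb}, we find
\[
C\dot r=-\cD h_2=\frac{\pi\vartheta}V\Big(1+\frac e2+o(1)\Big).
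\]
Consequently $\dot r$ is positive and bounded, and $\kappa\dot r=O(\vartheta)$. Also $e\dot r\to0$, since $\vartheta/\kappa=O(b)$ if $\lim e>0$. By Lemma \ref{kick}, $\dot{\tilde r}=\dot r+o(1)$ and $\dot{\tilde p}\to0$.

The leading terms of $\tilde B$ and $\tilde C$ are $-\pi\vartheta x^2/L$ and $\pi\vartheta/L^3$. Therefore
\[
\dot{\tilde B}/\tilde B=\tfrac32-\chi+2\dot r+o(1),\qquad \dot{\tilde C}/\tilde C=\tfrac32-3\chi+o(1),
\]
while $\dot{\tilde A},\dot{\tilde D}\to0$. We turn to the entries of $D\cK$. The derivative of the upper right entry is $O(\mu\ell+b\ell\kappa\dot r)=o(\vartheta)$, and that of the lower right entry is $o(1)$. The derivative of the upper left entry is $o(1)+o(\kappa\dot r/b)$. That of the lower left entry is
\[
\kappa\Big((2+o(1))\frac{\dot r}b-\chi+o(1)\Big).
\]
Multiplying out $Dh=D\tilde h\,D\cK$ and using $\dot r>0$ and $\frac32-3\chi\geq0$, we get
\[
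\dot B/B\geq\tfrac32-\chi+o(1),\qquad\dot C/C\geq-\chi+o(1).
\]
Hence $\dot\sigma/\sigma\geq\frac12+o(1)$. This finishes the last case.
\end{proof}

\subsection{Joining the two problems}

\begin{proof}[Proof of Theorem A]
We may assume that $\mu_1<1/2$. By Proposition \ref{main} there is a positive nonincreasing function $\bar\omega$ on $[\mu_1,1/2)$ such that $(\mu,\omega)$ is admissible for $0<\omega\leq\bar\omega(\mu)$. Choose a smooth nonincreasing function $\omega$ with $\omega=1$ on $[0,\mu_1/2]$, $0<\omega\leq\bar\omega$ on $[\mu_1,1/2)$ and $\omega(1/2)=0$. Then $(\mu,\omega(\mu))$ is admissible for every $\mu\in[0,1/2]$.

So for each $\mu$ and each $\sigma\in(0,1)$ the retrograde family over $(-\infty,c^*)$ contains exactly one orbit $\Gamma_{\mu,\sigma}$ with residue $\sigma$. It is smooth in $(\mu,\sigma)$. Indeed, the family is smooth in $\mu$ for $c\leq c_*$, and each compact piece of it persists under a change of $\mu$, since $\sigma>0$ and $\partial_c\sigma>0$ there. Lemma \ref{branch} now provides, for every $(k,l)$, an orbit cylinder $\gamma^\mu$ as close as we like to the $(k+l)$-fold covers of $\Gamma_{\mu,\sigma_{k,l}}$. It remains to identify its ends.

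At $\mu=0$, formula \eqref{circ} gives $r^{3/2}=l/k$. The $(k+l)$-fold cover of this circular orbit has period $2\pi l$. The orbit $\gamma^0$ is simple with winding number $k+l>1$, so it is not circular. It is thus of some type $T_{k',l'}$, with period $2\pi l'$ and winding number $k'+l'$. Its period is close to $2\pi l$, so $(k',l')=(k,l)$.

At $\mu=1/2$, formula \eqref{ext} shows that the exterior collision orbit has $R=(k+l)/(k-l)$. The orbit $\gamma^{1/2}$ lies on a nearby torus around the Earth. By \eqref{eulerreturn} the return map rotates the trace of such a torus on $S_0$ by $\frac12+\frac1{2R}$ of a turn. For $\gamma^{1/2}$ this number is a multiple of $1/(k+l)$ and is close to $k/(k+l)$. Hence it equals $k/(k+l)$, and $R=k^*/l^*$.
\end{proof}

\begin{proof}[Proof of the Corollary]
The $T_{k,l}$-type orbits of the rotating Kepler problem form a path connected family, since the noncircular Kepler ellipses of a given energy do. By Lemma \ref{connected} the same holds for the $T_{k^*,l^*}$-type orbits of the Euler problems with $\mu\in(0,1)$. Theorem A joins the two families.
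\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Lemma \ref{low} along the path, with $c_*<c_1$. By compactness the residue at energy $c_*$ has a positive lower bound $\sigma_*$. The retrograde orbits with residue $\sigma<\sigma_*$ therefore form a smooth family over the path, with energies below $c_*$. Lemma \ref{branch} applies whenever $\sigma_{k,l}<\sigma_*$, which holds for small $l/k$. The ends are identified as in the proof of Theorem A.
\end{proof}

\end{document}
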